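# Del Pezzo Surfaces and the Enumerativity of Gromov-Witten Invariants of the Hilbert Scheme of Conics

Claude

*Autonomous unpublished manuscript*

**Abstract:** The pencils of conics on Del Pezzo surfaces of degree $n$ in $\mathbb P^N$ define a curve class on the Hilbert scheme of conics. For all $4\le n\le 8$, all $N\ge n$ and all incidence conditions, we determine exactly when the Gromov-Witten invariants in this class are enumerative. We also show that five quintic Del Pezzo surfaces in $\mathbb P^5$ contain 11 general points and meet a general line.

*Mathematics Subject Classification:* 14N35, 14N15, 14J26

## 1 Introduction

This paper decides when the Gromov-Witten invariants of the Hilbert scheme $X^N$ of conics in $\mathbb P^N$ count Del Pezzo surfaces. The ground field is $\mathbb C$.

Let $D_n$ be an anticanonically embedded Del Pezzo surface of degree $n$, $3\le n\le8$. A pencil of conics on $D_n$ is a rational curve in $X^N$, of class $d_n$. Coskun studied the invariants $I_{d_n}$ defined by incidence with linear spaces. He proved that they are enumerative for $n=3$, and for $n=4$ if no $\mathbb P^3$ meets all the linear spaces [C, Theorem 6.5]. For $5\le n\le7$ he constructed non-enumerative examples [C, Proposition 6.4]. We know of no later work on the question.

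**The result.** Theorem 5.1 is a necessary and sufficient numerical criterion for enumerativity, valid for all $4\le n\le8$ and $N\ge n$. For $n=4$ it shows that Coskun's hypothesis is needed when $N\le5$ and can be dropped when $N\ge6$.

**Example.** Let $N=n$, and suppose $\pi$ of the linear spaces are points and $\lambda$ are lines. For $n=6,7,8$ the invariant is enumerative if and only if
$$2\pi+\lambda\ge 2n+7 .$$
For $n=5$ it is enumerative if and only if $2\pi+\lambda\ge19$, or $2\pi+\lambda\ge17$ and $\pi\ge6$. In every degree, the invariants with the largest possible number of points are enumerative.

**The method.** We cut the domain of a stable map according to the rank of the conics, and bound the number of parameters of the surface that it sweeps out (§3). Two constructions from [C, §6] then account for every failure of enumerativity. The first is the union of a $D_{n-2}$ and a quadric cone. The second attaches a tail of double lines, and matters only for $N\le5$. We find the linear spaces that these surfaces can meet in §4.

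**Characteristic numbers.** Quintic surfaces through 11 points and meeting a line are the "non-example" of [C, §4], where the degeneration method stops. Landesman and Patel [LP] showed that quintic surfaces pass through 11 general points. We count them in §6. The corresponding problem in degree 9 was solved by Deopurkar and Patel [DP].

## 2 Preliminaries

### 2.1 Curves in the space of conics

The variety $X=X^N$ has dimension $3N-1$ and three $GL_{N+1}$-orbits. Let $\Delta$ be the divisor of singular conics and $\Delta_2$ the locus of double lines. The latter is the variety of flags (line, plane), of dimension $3N-4$.

Domain curves are connected, nodal and of genus zero. A map $\mu:C\to X$ is given by a rank three quotient $\mathcal E$ of $\mathcal O_C^{N+1}$ and a line subbundle $\mathcal L\subset \mathrm{Sym}^2\mathcal E$. Its class is the pair $(d,e)$ of non-negative integers with $e=\deg\mathcal E$ and $d=2e-\deg\mathcal L$. Put $g=d-e$. By [C, §2.2],
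$$d_n=(n,n-2),\qquad w:=-K_X\cdot C=6d+(N-7)e,\qquad \Delta\cdot C=4g-d .$$
The expected dimension of $\overline M_{0,0}(X,d_n)$ is
$$T=(n+1)N-n+10 .$$
The set *swept out* by $\mu$ is the union of its conics. Since $h^0(\mathcal E)=e+3$, the planes of these conics span at most a $\mathbb P^{e+2}$.

**Lemma 2.1.** *Stable maps of class $(d,e)$ satisfy the following bounds.*

1. *Unpointed maps with no component in $\Delta$, no node in $\Delta_2$, and at least $\rho$ points mapped to $\Delta_2$ depend on at most $w+3N-4-2\rho$ parameters.*
2. *The $\nu$-pointed maps to $\Delta$ with no component or node in $\Delta_2$ depend on at most $w-4g+d+3N-5+\nu$ parameters.*
3. *The $\nu$-pointed maps to $\Delta_2$ with $d=2k$ depend on $3k+(N-1)e+3N-7+\nu$ parameters.*

**Proof:** Let $\tilde X$ be the blow-up of $X$ along $\Delta_2$, the space of complete conics, with exceptional divisor $E$. Then $K_{\tilde X}=K_X+2E$, and the proper transform $\tilde\Delta=\Delta-2E$ is smooth. The maps lift to $\tilde X$, $\tilde\Delta$ and $\Delta_2$ respectively. Each target has a dense orbit, and every component of the curve meets it. So the lifts are unobstructed and move in the expected dimension. The anticanonical degrees are $w-2E\cdot C$, $\ w-\Delta\cdot C$ and $3k+(N-1)e$. $\Box$

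**Lemma 2.2.** *If no component of $C$ maps into $\Delta_2$, then $g\ge0$, and $g\ge1$ if $\mu(C)$ meets $\Delta_2$. If moreover $\mu(C)\subset\Delta$ and $g=0$, the two lines of the conics sweep out cones of degrees $k_1\ge k_2\ge0$ with a common vertex, and $k_1+k_2=d$.*

**Proof:** The dual conic is a section of $\mathrm{Sym}^2\mathbb C^{N+1}\otimes(\det\mathcal E)^2\otimes\mathcal L^{-2}$ that vanishes exactly over $\Delta_2$. The line bundle here has degree $2g$, which gives the first assertion. The dual of a line pair is the square of its singular point, so this point is constant if $g=0$. The two lines form an étale double cover of $C$, which is trivial. $\Box$

**Lemma 2.3.** *Let $N\ge n$. The maps with no component in $\Delta$ form an open subset of $\overline M_{0,0}(X,d_n)$ of pure dimension $T$. The conic pencils on smooth $D_n$ are dense in it.*

Here and below, $D_8$ may be either $\mathbb F_1$ or $\mathbb P^1\times\mathbb P^1$.

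**Proof:** Every component of such a map is free. So a general deformation is irreducible, misses $\Delta_2$ and is transverse to $\Delta$. Its family of conics is a smooth surface $S\subset\mathbb P(\mathcal E)$, and adjunction gives $-K_S=\mathcal O(1)$. Thus $S$ is a weak Del Pezzo surface of degree $n$, and it deforms to a Del Pezzo surface. The pencil and the $N+1$ anticanonical sections deform with it, since the line bundles have no higher cohomology. Finally, $N+1$ general sections give the anticanonical embedding. $\Box$

### 2.2 Incidence conditions

**Notation.** From now on $4\le n\le8$ and $N\ge n$. Let $\Lambda_1,\dots,\Lambda_m$ be general linear spaces of dimensions $a_i=N-2-c_i$, where
$$N-2\ge c_1\ge\dots\ge c_m\ge1,\qquad \textstyle\sum c_i=T.$$
Write $x_+=\max(x,0)$. For $A\subset\{1,\dots,m\}$ put
$$\psi_k(A)=\sum_{i\in A}\min(c_i,k),\qquad \psi(A)=\sum_{i\in A}c_i,\qquad \psi_k=\psi_k(\{1,\dots,m\}).$$
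The function $k\mapsto\psi_k(A)$ is concave. For every set $J$ of indices,
$$\psi(A\setminus J)\ge\psi_k(A)-k|A\cap J|. \tag{1}$$

Let $\gamma_a$ be the class of conics meeting a $\mathbb P^a$, and $I_{d_n}=I_{d_n}(\gamma_{a_1},\dots,\gamma_{a_m})$. Consider the $m$-pointed stable maps of class $d_n$ whose $i$-th marked conic meets $\Lambda_i$ for all $i$. As in [C, Definition 6.1], $I_{d_n}$ is **enumerative** if each of them embeds an irreducible curve as a conic pencil on a smooth $D_n$. It then counts the pairs of a $D_n$ meeting all the $\Lambda_i$ and a conic pencil on it [C, Proposition 6.3].

**Lemma 2.4.** *Let a variety $\mathcal F$ parametrize tuples of closed sets $P_i\subset\mathbb P^N$ with $\dim P_i\le s_i$. If for general $\Lambda_i$ some tuple has $P_i\cap\Lambda_i\ne\emptyset$ for all $i$, then $\sum(c_i+2-s_i)_+\le\dim\mathcal F$.*

**Proof:** Meeting $P_i$ imposes at least $(c_i+2-s_i)_+$ conditions on $\Lambda_i$. $\Box$

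The next lemma is an infinitesimal form of the positivity criterion for multidegrees in [CCLMZ].

**Lemma 2.5.** *Let $\mathcal F$ be a family of reduced surfaces, with $\dim\mathcal F=\sum c_i$. Let $W$ be its tangent space at a smooth point $[\Sigma]$, and let $x_1,\dots,x_m$ be smooth points of $\Sigma$. Let $W_J\subset W$ consist of the vectors whose normal field vanishes at $x_i$ for $i\in J$. If $\dim W_J\le\sum_{i\notin J}c_i$ for every $J$, then some member of $\mathcal F$ meets all the $\Lambda_i$.*

**Proof:** Let $U_i\subset W^*$ be the image of the conormal space at $x_i$. By hypothesis $\dim\sum_{J}U_i\ge\sum_Jc_i$. Rado's theorem [R] says that finitely many subspaces have linearly independent representatives if any $k$ of them span a space of dimension at least $k$. Repeating $U_i$ exactly $c_i$ times, we obtain $c_i$ conormal vectors at each $x_i$ whose images form a basis of $W^*$.

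Take a $\mathbb P^{a_i}$ through $x_i$ whose tangent space maps isomorphically to their common kernel in the normal space. The variety of tuples $(\Sigma,x_i,\mathbb P^{a_i})$ with $x_i\in\Sigma\cap\mathbb P^{a_i}$ has the same dimension as $\prod\mathbb G(a_i,N)$. Its projection to this product is unramified at the chosen point, hence dominant. $\Box$

## 3 The stable maps that meet the linear spaces

A set has **shape $(s,s')$** if it lies in the union of two linear spaces of dimensions $s,s'\ge2$ that contain a common line. A **tail** is a subcurve of class $(0,1)$ attached to the rest of the curve at one point. It parametrizes double structures on a fixed line.

**Proposition 3.1.** *Let $\mu:C\to X$ be an unpointed stable map of class $d_n$ whose swept set $\Sigma$ meets all the $\Lambda_i$. Then one of the following holds.*

* (a) *No component of $C$ maps into $\Delta$.*
* (b) *$N\le5$, and $C$ is the union of a tail and a curve of class $(n,n-3)$.*
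* (c) *$n=5$ and $\Sigma\subset P\cup Q$. Here $P$ is a $\mathbb P^3$, and $Q$ is either a plane with a line in $P$, or a cone over a genus zero curve of degree two with a ruling in $P$.*
* (d) *$n\ge6$, and $\Sigma$ has shape $(s,s')$ with $s,s'\ge3$ and $s+s'=n+1$.*

### 3.1 Dimension counts

**Joints, blocks and pieces.** A *joint* is a connected component of $\mu^{-1}(\Delta_2)$ that contains a node or a component of $C$. Cutting $C$ along its joints leaves connected curves, the *blocks*. Blocks and joints are the vertices of a tree.

Within a block, an *R-piece* is a maximal connected union of components mapped into $\Delta$. An *S-piece* is a maximal connected union of the other components. An S-piece has $4g\ge d\ge1$. For a piece, let $\nu$ be the number of adjacent pieces in its block and $\rho$ the number of joints it meets. A *cone leaf* is an R-piece with $g=0$ and $\nu=1$. It meets no joint, by Lemma 2.2.

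These data, with the classes of all the parts and the degrees $k_1,k_2$ of the cone leaves, take finitely many values. We fix one such type. Let $p$ be the number of parameters of $\Sigma$, that is, the dimension of the locus that the sets $\Sigma$ form in the Hilbert scheme. By Lemma 2.4, types with $p<T$ do not occur in Proposition 3.1.

For a block or joint $Y$, let $p(Y)$ be the number of parameters of its swept set together with the conics at its attaching points. Define
$$\theta(Y)=p(Y)-w(Y)-d(Y)-(3N-4).$$
All these families are invariant under $GL_{N+1}$, so matching two double lines imposes exactly $3N-4$ conditions. Hence
$$p-T\le n+\sum_Y\theta(Y). \tag{2}$$

**Lemma 3.2.** *Let $Y$ be a block.*

1. *If $Y$ meets a joint, then $\theta(Y)\le-5$.*
2. *If $Y$ meets exactly one joint, then $\theta(Y)\le-5-(3-d(Y))_+$.*
3. *If $g(Y)\ge2$ and $Y$ has an R-piece that is not a cone leaf, then $\theta(Y)\le-9$.*

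**Proof:** Given the map on an S-piece, there are finitely many choices for its attaching points. The same holds for the points where an R-piece meets joints. A node between two pieces imposes $3N-2$ conditions. Give an R-piece the *weight* $4g+1$, and an S-piece the weight $d+\nu+2\rho$. Adding the bounds of Lemma 2.1 shows that $-\theta(Y)$ is at least the sum of the weights.

We improve this for small ends. Let $Y'$ be an S-piece with $\nu+\rho=1$, or a block that meets exactly one joint, and suppose $d(Y')\le2$. Since $g(Y')\ge1$, its class is $(d,0)$ or $(2,1)$. Fix the conic at its attaching point.

* In class $(d,0)$ the swept set is the plane of that conic.
* A single nonconstant component of class $(2,1)$ is a pencil of plane sections of a quadric surface. Quadric surfaces containing the conic depend on $N+1=w-4$ parameters.
* Otherwise $Y'$ is a block with components of classes $(1,0)$ and $(1,1)$. It is attached at the first, by Lemma 2.2. It sweeps out the plane of the conic and a second plane meeting it in a line, which gives $N$ parameters.

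In every case there are at most $w+2d-8$ parameters. For a block this says $\theta\le d-8$, so 2 follows from 1. For an S-piece the first count allowed $w-2$ parameters. Hence every S-piece with $\nu+\rho=1$ may be given weight at least $3+\nu+2\rho$.

For 1, take a piece that meets a joint. If it is an R-piece, then $g\ge1$ and its weight is at least 5. If it is an S-piece with $\nu=0$, its weight is at least 5. If it is an S-piece with $\nu\ge1$, its weight is at least 4, and a neighbor adds at least 1.

For 3, remove the cone leaves from the tree of pieces. If one vertex remains, it is an R-piece with $g\ge2$, of weight at least 9. Otherwise the remaining tree has at least two ends. An end that is an R-piece has $g\ge1$, hence weight at least 5. An end that is an S-piece has weight at least 4 when counted together with its cone leaves. If both ends are S-pieces, an R-piece between them adds at least 1. $\Box$

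Write the class of a joint as $(2k,e)$, and let $j+1$ be the number of blocks that it meets. Call the joint *ordinary* if $k=0$ and $e=j$. Stability then forces $j\ge1$. Call it *special* if $e\le k+j$ and it is not ordinary.

**Lemma 3.3.** *An ordinary joint has $\theta\le5j$. A special joint has $\theta\le7j-7$.*

**Proof:** The data of an ordinary joint are a line and $j+1$ planes containing it. They depend on $3N-4+j(N-2)$ parameters, while $w=(N-7)j$. A joint that is a single node has $j=1$ and $\theta=0$. For any other special joint, Lemma 2.1 gives
$$\theta\le 7j-2-5k-6(k+j-e)\le 7j-7.\qquad\Box$$

### 3.2 Proof of Proposition 3.1

**Observation.** We are done if $\Sigma$ has shape $(s,s')$ with $s+s'\le n$. For $n\ge5$, enlarging the two spaces gives (c) or (d). For $n=4$ this is impossible, because pairs of planes with a common line depend on $4N-6<T$ parameters.

Suppose all of $C$ maps to $\Delta_2$. Then $n=2k$ and $\Sigma$ spans at most a $\mathbb P^{k+1}$. For $n=6,8$ the Observation applies. For $n=4$ the lines form a curve of degree two in $\mathbb G(1,N)$, so $p\le4N-3<T$. We may therefore assume that there is a block.

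A joint of class $(2k,e)$ separates the rest of $C$ into branches $C_0,\dots,C_j$, with $\sum e_i=n-2-e$. The set swept out by the joint spans at most a $\mathbb P^{k+1}$. The branch $C_i$ lies in a $\mathbb P^{e_i+2}$ that contains a line of this set.

**Step I: joints with $e>k+j$.** Suppose $(k,j)\ne(0,0)$. Separating $C_0$ from everything else shows that $\Sigma$ has shape $(s,s')$ with
$$s=e_0+2,\qquad s'=k+1+\textstyle\sum_{i\ge1}(e_i+1),\qquad s+s'=n+1+k+j-e\le n .$$
Joints with $k=j=0$ can be deleted without changing $\Sigma$. If their total $e$ is at least 2, then $\Sigma\subset\mathbb P^{n-2}$. In both cases the Observation applies. So we may assume that all joints are ordinary or special, apart from $\tau\le1$ tails.

**Step II: special joints.** Suppose there are $\sigma\ge1$ of them, and let $J$ be the sum of their numbers $j$. Delete the tail if there is one. This adds $\tau(7-N)$ to the right side of (2). The number of blocks is $1+\sum j$, summed over all remaining joints. Lemmas 3.2 and 3.3 give
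$$p-T\le n+\tau(7-N)-5+2J-7\sigma-G, \tag{3}$$
where $G$ is the sum of $(3-d)_+$ over the blocks that are ends of the tree.

There are at least $J+2-\sigma$ such blocks, and their total degree is at most 8. So $G\ge3J-3\sigma-2$. Since also $G\ge0$, we get $G\ge2J-2\sigma-\frac43$. As $n+\tau(7-N)\le8$, it follows that $p-T\le\frac{13}3-5\sigma<0$. So there are no special joints.

**Step III: cone leaves.** The first cone of a cone leaf spans at most a $\mathbb P^{k_1+1}$. The curve left after deleting the leaf and the tail has $e=n-2-k_1-k_2-\tau$. The second cone increases its span by at most $k_2$. So $\Sigma$ has shape $(k_1+1,\,n-k_1-\tau)$.

If $\tau=1$, the Observation applies. If $\tau=0$ and $2\le k_1\le n-3$, we have (c) or (d). If $k_1=n-2$, then $\Sigma$ is a cone together with a plane through one of its rulings, and
$$p\le(nN-4)+1+(N-2)<T.$$
So we may assume that cone leaves occur only when $\tau=0$, and have $k_1=1$.

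**Step IV: $\tau=1$.** If there is an ordinary joint, delete the tail and separate one branch as in Step I. This gives $s+s'=n$, and the Observation applies. Otherwise $C$ consists of the tail and a single block with $g=3$. If the block has an R-piece, Lemma 3.2 gives $p-T\le n-9+7-N<0$. If not, Lemma 2.1 gives $p-T\le5-N$, and we have (b).

**Step V: $\tau=0$.** Suppose $n\le5$ and there is a joint. Then at least two blocks are ends, so $G\ge1$, and (3) with $\sigma=J=0$ gives $p<T$.

Suppose $n\ge6$. At an ordinary joint all the branches contain one line, and $\sum(e_i+1)=n-1$. If these summands can be divided into two groups, each with sum at least 2, we have (d). Otherwise $j=1$ and one branch has $e_i=0$.

We are left, for every $n$, with one block $Y$ to which joints of class $(0,1)$ may attach planar blocks, of classes $(d',0)$. Such a joint and planar block add at most $N-2$ parameters and have $w=N-7+6d'$. So they contribute at most $5-6d'<0$ to $p-T$.

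If some $d'\ge2$, then $p-T\le d(Y)-5-7<0$. Otherwise $g(Y)=2$. If $Y$ has an R-piece that is not a cone leaf, then $p-T\le d(Y)-9<0$.

In the remaining case $Y$ has a single S-piece, of class $(n-\ell,n-2-\ell)$ for some $\ell\ge0$. The rest of $\Sigma$ consists of $\ell$ planes, each containing a line of a singular conic of the S-piece. Hence $p\le T-\ell(N-1)+\ell(N-2)$. This forces $\ell=0$, which is (a). $\Box$

## 4 Stable maps that do not sweep out a Del Pezzo surface

**Notation.** For $5\le n\le8$ put
$$r=n-2,\qquad t=n-4,\qquad M=N-n,\qquad h=r^2-2r+12=tq .$$
Thus $q=15,10,9,9$ for $r=3,4,5,6$. We have
$$n^2+10=h+6r+2,\qquad T=h+6r+2+(r+3)M,\qquad c_i\le r+M .$$

### 4.1 Del Pezzo surfaces containing a line

**Lemma 4.1.** *Let $S\subset\mathbb P^r$ be a smooth $D_r$, $3\le r\le6$, with normal bundle $\mathcal N$. Let $l,l'$ be lines on $S$ meeting at a point $v$.*

1. *The sections of $\mathcal N(-l)$ that vanish at $\alpha$ general points form a space of dimension $(h-t\alpha)_+$.*
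2. *Those among them that do not move $v$ form a space of dimension $(h-1-t\alpha)_+$.*
3. *The sections of $\mathcal N$ that vanish at a general point $z\in l$ and at $q+1$ general points of $S$ form a space of dimension at most 2.*

**Proof:** Surfaces containing $l$ depend on $r^2+10-2(r-1)=h$ parameters, so $h^0(\mathcal N(-l))\ge tq$. Since $\mathcal N$ has rank $t$, statement 1 follows once no nonzero section of $\mathcal N(-l)$ vanishes at $q$ general points.

Then $H^0(\mathcal N(-l))$ is spanned by sections that vanish at all but one of these points. The motion of $v$ along $l$ is a linear functional on this space. It is nonzero, because projective transformations preserving $l$ move $v$. So it is nonzero on the sections vanishing at $q-1$ general points, and 2 follows.

It remains to prove the vanishing and 3. For $r=3$ we have $\mathcal N=\mathcal O_S(3)$, with 19 sections, of which 15 vanish on $l$. For $r=4$ we have $\mathcal N=\mathcal O_S(2)^2$, and $\mathcal O_S(2)$ has 13 sections, of which 10 vanish on $l$. Both claims follow in these cases.

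For $r\ge5$, choose a birational morphism $S\to\mathbb P^2$ that contracts $l$. Let $H$ and $\Theta$ be the pull-backs of $\mathcal O(1)$ and $T_{\mathbb P^2}$. The section of $T_{\mathbb P^2}(-1)$ vanishing at the image of $l$ gives
$$0\to\mathcal O(H+l)\to\Theta\to\mathcal O(2H-l)\to0. \tag{4}$$
Recall that a Segre variety $\mathbb P^a\times\mathbb P^b$ has normal bundle $T_{\mathbb P^a}\boxtimes T_{\mathbb P^b}$.

**The case $r=5$.** Put $F=-K_S-H$. The surface is a divisor of type $(1,2)$ in $\mathbb P^1\times\mathbb P^2$, so $\mathcal N$ is an extension of $\Theta(2F)$ by $\mathcal O(F+2H)$. By (4), $\mathcal N(-l)$ has a filtration with quotients
$$F+2H-l,\qquad 2F+H,\qquad 2F+2H-2l .$$
Each is nef and has 9 sections, which gives the vanishing. The corresponding quotients of $\mathcal N$ have degrees $1,1,3$ on $l$. They therefore have at most $10,10,12$ sections vanishing at $z$, which gives 3.

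**The case $r=6$.** The surface is cut out in $\mathbb P^2\times\mathbb P^2$ by two bilinear forms. Let $H'$ and $\Theta'$ come from the second factor. Then $\mathcal N=\Theta\otimes\Theta'$. Also $H-l=H'-l^*$, where $l^*$ is a line contracted by the second projection. By (4),
$$0\to\Theta'(H)\to\mathcal N(-l)\to\Theta'(2H'-2l^*)\to0 .$$
By (4) for $\Theta'$, the last term is an extension of $4H'-3l^*$ by $3H'-l^*$. Each of these has 9 sections.

For the first term we specialize points to a general curve $\Gamma\in|2H'|$, which is smooth and rational. We have $\Theta'|_\Gamma=\mathcal O(3)^2$, $H\cdot\Gamma=4$ and $l\cdot\Gamma=2$. So a section of $\Theta'(H)$ that vanishes at 8 points of $\Gamma$ comes from
$$\mathcal G=\Theta'(H-2H')=\Theta'^*(H+H').$$
By the Euler sequence, $H^0(\mathcal G)$ is spanned by the two bilinear forms. Their values at a general point are independent, because $S$ maps birationally to the first factor. So a ninth point kills the section. This proves the vanishing.

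For 3, let $\Gamma$ pass through $z$. By (4), $\mathcal N|_\Gamma=\mathcal O(9)^4$. A section that vanishes at $z$ and at 9 more points of $\Gamma$ therefore comes from $\mathcal N(-\Gamma)$. The Euler sequence gives
$$0\to\mathcal G(-H)\to\mathcal G^3\to\mathcal N(-\Gamma)\to0 .$$
The first term is pulled back from $\Omega_{\mathbb P^2}(1)$ and has no cohomology. So $\mathcal N(-\Gamma)$ has 6 sections, and they generate it at a general point. The last point leaves 2. $\Box$

### 4.2 A Del Pezzo surface union a quadric cone

**Proposition 4.2.** *Suppose there are a partition $\{1,\dots,m\}=A\sqcup B$ and an integer $\epsilon$, $-1\le\epsilon\le t-1$, such that*

* (i) $\psi_t(A)\ge h+\epsilon$,
* (ii) $\psi_r(A)\ge h+2r+2+\epsilon$,
* (iii) $\psi_r(B)\ge4r-\epsilon$,
* (iv) *the number $y=\psi(B)-4r+\epsilon$ satisfies $2M\le y\le4M$.*

*Then $I_{d_n}$ is not enumerative.*

**Proof:** Take $S,l,l',v$ as in Lemma 4.1, and a general quadric cone $Q\subset\mathbb P^N$ with vertex $v$ containing $l$. The pencil $|l+l'|$, together with the unions of $l'$ and the rulings of $Q$, is a reducible curve of class $d_n$. It sweeps out $S\cup Q$, the surface $R(2,n)$ of [C]. These surfaces depend on
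$$\big((n-1)N-n+12\big)+(2N-2)=T$$
parameters. The spans $P=\mathbb P^r$ of $S$ and $P'=\mathbb P^3$ of $Q$ meet in $l$ and span $\Pi=\mathbb P^n$.

We apply Lemma 2.5, with $x_i$ general on $S$ for $i\in A$ and general on $Q$ for $i\in B$. Put $\alpha=|J\cap A|$ and $\beta=|J\cap B|$. We claim that
$$\begin{aligned}\dim W_J\le{}&(h+\epsilon-t\alpha)_++(2r+2-2\alpha)_++\big((r+3)M-y-M\alpha\big)_+\\&+(4r-\epsilon-r\beta)_++(y-M\beta)_+ .\end{aligned}\tag{5}$$
In each line, if a term is positive then so are the earlier ones. By (1) and (i)–(iv), the first line is therefore at most $\psi(A\setminus J)$, and the second is at most $\psi(B\setminus J)$. So (5) proves the proposition.

The motion of $\Pi$ is given by $M$ linear forms on $\Pi$ that vanish at the chosen points. For $j=2,3,4$, any $j$ general points of $Q$ and $r+3-j$ general points of $S$ span $\Pi$. So each form lies in a space of dimension at most $(r+3-j-\alpha)_++(j-\beta)_+$. Write $y$ as a sum of $M$ such numbers $j$ that differ by at most one. Adding gives the last term of each line.

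If $\Pi$ is fixed, the motion of $P$ is given by two linear forms on $P$. They contribute $(2r+2-2\alpha)_+$.

Let $W'\subset W_J$ be the subspace that fixes $\Pi$ and $P$. It remains to show
$$\dim W'\le(h+\epsilon-t\alpha)_++(4r-\epsilon-r\beta)_+. \tag{6}$$
An element of $W'$ moves $S$ by a section $s$ of $\mathcal N$. It moves $P'$ by a tuple $f$ of $r-1$ linear forms, which contribute $(r-1)(4-\beta)_+$. If $f=0$, then $l$ is fixed, and $s$ contributes $(h-t\alpha)_+$ by Lemma 4.1. If also $s=0$, then $Q$ moves in the four-dimensional linear system of cones in $P'$ with vertex $v$ containing $l$. This contributes $(4-\beta)_+$. We obtain (6) for $\epsilon=0$, and also for $\epsilon>0$ if $\alpha\le q$ or $\beta\ge4$.

For $\epsilon=-1$ we exchange the last two steps. If $f=0$, then $Q$ moves in the five-dimensional family of cones in $P'$ containing $l$, and contributes $(5-\beta)_+$. If $Q$ is fixed then so is $v$, and $s$ contributes $(h-1-t\alpha)_+$.

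Finally let $\epsilon>0$, $\alpha>q$ and $\beta=3$. The plane of the three points meets $l$ in a general point $z$, and $f(z)=0$. So the deformed line contains $z$, and $s(z)=0$. By Lemma 4.1, $s$ lies in a space of dimension at most 2. If $s=0$, then $f$ vanishes on $l$ as well, so $f=0$. The cone contributes 1. Hence $\dim W'\le3\le r-\epsilon$. Omitting a point of $Q$ increases $\dim W'$ by at most $r$, so (6) also holds for $\beta<3$. $\Box$

We now choose the partition. Put $B_b=\{1,\dots,b\}$, let $A_b$ be its complement, and set
$$\epsilon_b=\max\big(4r-\psi_r(B_b),\ 4r+2M-\psi(B_b)\big),\qquad \delta_b=\psi_t(A_b)-h .$$

**Lemma 4.3.** *Suppose $\psi_r\ge n^2+10$, and $\delta_{b_0}\ge\max(-1,\epsilon_{b_0})$ for some $b_0$. Then the hypotheses of Proposition 4.2 hold.*

**Proof:** In passing from $b-1$ to $b$, the number $\delta$ drops by $\min(c_b,t)$, while $\epsilon$ drops by at least $\min(c_b,r)$ and at most $c_b$. So $\epsilon_b\le\delta_b$ for all $b\ge b_0$. Since $\epsilon_m<0$, there is a least $b$ with $\epsilon_b\le\min(t-1,\delta_b)$. Take $A=A_b$, $B=B_b$ and $\epsilon=\max(-1,\epsilon_b)$. Then (iii) and $y\ge2M$ hold.

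**Case 1: $\epsilon_b\ge-1$.** Condition (i) holds by the choice of $b$.

If $\epsilon=4r-\psi_r(B)$, then (ii) follows from $\psi_r\ge h+6r+2$. Moreover at most four $c_i$ with $i\in B$ exceed $r$, so $y\le4M$.

Otherwise $y=2M$ and $\psi(A)=h+2r+2+\epsilon+(r+1)M$. By (i) and $c_i\le r+M$,
$$\sum_A(c_i-r)_+\le\frac M{M+2}\sum_A(c_i-t)_+\le(r+1)M,$$
which is (ii).

**Case 2: $\epsilon_b\le-2$.** Then $b\ge5$ and $c_b\ge\epsilon_{b-1}+2$. We claim that $\delta_b\ge-1$, which is (i), and that $\epsilon_{b-1}\ge t$.

If $b>b_0$, then $\epsilon_{b-1}\le\delta_{b-1}$. Minimality of $b$ gives $\epsilon_{b-1}\ge t$, and then $\delta_b\ge\delta_{b-1}-t\ge0$. If $b\le b_0$, then $\delta_b\ge-1$, so $\delta_{b-1}\ge\min(c_b,t)-1$. Minimality gives $\epsilon_{b-1}\ge\min(c_b,t)$. Since $c_b>\epsilon_{b-1}$, the claim follows.

Consequently $c_b\ge r$ and $\psi_r(B_{b-1})\ge4r$. So $\phi=\psi(B_{b-1})$ equals $4r+2M-\epsilon_{b-1}$, and
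$$4r\le\phi\le3r+2+2M .$$
In particular $M\ge1$. Since $c_b\le\phi/4$, we have $\psi(B)\le\frac54\phi\le4r+1+4M$, which is (iv). Finally,
$$\psi_r(A)\ge\frac{r\,(T-\phi-c_b)}{c_b}\ge4r\,\frac{h+3r+(r+1)M}{3r+2+2M}-r>h+2r,$$
because $4r>3r+2$ and $2r(r+1)\ge h+3r$. This is (ii). $\Box$

### 4.3 Curves with a tail

**Proposition 4.4.** *$I_{d_n}$ is not enumerative if $n=4$, $N\le5$ and $m\ge N+18$, or if $n=N=5$, $m\ge17$ and $\psi_2\ge30$.*

**Proof:** For $n=4$ take $\mathcal E=\mathcal O^2\oplus\mathcal O(1)$ and $\mathcal L=\mathcal O(-2)$ on $\mathbb P^1$. For $n=5$ take $\mathcal E=\mathcal O\oplus\mathcal O(1)^2$ and $\mathcal L=\mathcal O(-1)$. The bundle $\mathrm{Sym}^2\mathcal E\otimes\mathcal L^{-1}$ has 22, respectively 20, sections, and its twist by $\mathcal O(-1)$ is globally generated.

Having a double line as a fiber imposes two conditions. So the divisors in $\mathbb P(\mathcal E)$ with such a fiber depend on 19, respectively 17, parameters. The general one is an integral conic bundle with smooth general fiber. It defines a curve of class $(n,n-3)$, and attaching a tail at the double line gives class $d_n$.

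For $n=4$, $\mathbb P(\mathcal E)$ is the blow-up of $\mathbb P^3$ along a line, and the surfaces are quartics singular along that line. Varying the line gives 23 parameters in $\mathbb P^3$. (This is the family in the last remark of [C, §6], where its dimension is given as 22.) Let the $\mathbb P^3$ vary as well. For general points $x_i$ and $\alpha=|J|$ we get
$$\dim W_J\le(23-\alpha)_++(N-3)(4-\alpha)_+ .$$
For $N=4$ add one more general line to the $\Lambda_i$. Then in both cases the family has dimension $\sum c_i$, and $m\ge23$. Now (1) and Lemma 2.5 apply.

For $n=5$, $\mathbb P(\mathcal E)$ resolves a quadric of rank four in $\mathbb P^4$. The surface has degree five, so it spans $\mathbb P^4$ and lies on no other quadric there. The surface, the quadric and the hyperplane contribute $17+13+5=35$ parameters, and
$$\dim W_J\le(17-\alpha)_++(13-\alpha)_++(5-\alpha)_+ .$$
Again (1) and Lemma 2.5 apply. $\Box$

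## 5 The Enumerative Gromov-Witten Invariants of $X^N$

Recall that $c_i=N-2-a_i$ is non-increasing, and that $\psi_k=\sum_{i=1}^m\min(c_i,k)$.

**Theorem 5.1.** *Let $4\le n\le8$ and $N\ge n$. If $\psi_{n-2}<n^2+10$, then no stable map satisfies the incidence conditions and $I_{d_n}=0$. Otherwise $I_{d_n}$ is enumerative unless the condition in the table holds, and it is not enumerative when that condition holds.*

| $n$ | $I_{d_n}$ is not enumerative exactly when |
|---|---|
| 4 | $N\le5$ and $m\ge N+18$ |
| 5 | either $\sum_{i\le m-14}\min(c_i,3)\ge13$ and $\sum_{i\le m-14}c_i\ge2N+3$; or $N=5$, $m\ge17$ and $\psi_2\ge30$ |
| 6 | either $\psi_2\ge29$; or $\psi_2=28$ and $c_1+c_2+c_3+c_4\ge2N+4$ |
| 7 | $\psi_3\ge39$ |
| 8 | $\psi_4\ge52$ |

**Proof:** Every swept set lies in a $\mathbb P^n$. If it meets all the $\Lambda_i$, Lemma 2.4 gives $T-\psi_{n-2}\le(n+1)(N-n)$, that is, $\psi_{n-2}\ge n^2+10$. We assume this from now on.

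**Claim 1:** Each of the cases (b), (c), (d) of Proposition 3.1 implies the condition in the table.

In case (b), $\Sigma$ lies in a $\mathbb P^{n-1}$. Lemma 2.4 gives $m\ge N+18$ for $n=4$, and $\psi_2\ge30$ for $n=5$. For $n=5$ the planes also sweep out a threefold. It comes from a stable map of degree two to $\mathbb G(2,5)$, so it depends on at most 18 parameters. Hence $m\ge17$.

In case (c), let $A$ index the spaces that meet $P$, and $B$ the others. The pairs $(P,Q)$ depend on at most $6N-9$ parameters. The flags $P\subset\mathbb P^5$ depend on $6N-22$, and $P$ alone on $4N-12$. Lemma 2.4 gives, respectively,
$$|A|\ge14,\qquad|A|+\psi_3(B)\ge27,\qquad|A|+\psi(B)\ge2N+17 .$$
These inequalities survive moving all but 14 elements of $A$ to $B$, and then replacing $B$ by $\{1,\dots,m-14\}$. This is the first condition for $n=5$.

In case (d), let $\Sigma\subset P\cup P'\subset\Pi$, where the three spaces have dimensions $s\ge s'$ and $n$. Define $A$ and $B$ as before. Apply Lemma 2.4, using $P$ or $\Pi$ for the indices in $A$, and $P'$ or $\Pi$ for those in $B$. We get
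$$\psi_k(A)+\psi_{k'}(B)\ge n^2+10-(s+1)(r-k)-(s'+1)(r-k') \tag{7}$$
for $k\in\{s-2,r\}$ and $k'\in\{s'-2,r\}$. By concavity, (7) holds for all intermediate values. Taking $k=k'=t$ gives $\psi_t\ge n^2-2n+4$. This number is $28,39,52$ for $n=6,7,8$.

Suppose $n=6$ and $\psi_2=28$. Then $(s,s')=(4,3)$, and (7) gives $\psi_2(A)+\psi_1(B)\ge24$. So at most four indices $i\in B$ have $c_i\ge2$. Lemma 2.4 for $P$ alone gives $\sum_A(c_i-2)_+\le5(N-4)$, while $\sum_i(c_i-2)_+=7N-24$. Hence $\sum_{i\le4}(c_i-2)_+\ge2N-4$. Also $c_4>2$, because $\psi_4-\psi_2\ge18$. Therefore $c_1+\dots+c_4\ge2N+4$.

**Claim 2:** If the condition in the table fails, then $I_{d_n}$ is enumerative.

Take a pointed stable map satisfying the incidences, and forget its markings. By Claim 1 we are in case (a). By Lemmas 2.3 and 2.4, the unpointed map is a conic pencil on a smooth $D_n$. The incidence variety of such pencils, points $x_i$ on the surface and spaces $\mathbb P^{a_i}\ni x_i$ has the same dimension as $\prod\mathbb G(a_i,N)$. The locus where two of the $x_i$ lie on one conic of the pencil has smaller dimension. So the markings have distinct images, and the pointed map has no contracted components.

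**Claim 3:** If the condition in the table holds, then $I_{d_n}$ is not enumerative.

Proposition 4.4 covers $n=4$ and the second condition for $n=5$. The first condition for $n=5$ is the hypothesis of Lemma 4.3 with $b_0=m-14$.

For $n\ge6$ write $\psi_t=h+4t+\sigma$, so that $\sigma\ge0$. Take $b_0=4+\lfloor(\sigma+1)/t\rfloor$. Then $\delta_{b_0}\ge-1$. By Lemma 4.3 it suffices to prove the two inequalities that make up $\epsilon_{b_0}\le\delta_{b_0}$.

Put $u_i=(c_i-t)_+$. The inequality $4r+2M-\psi(B_{b_0})\le\delta_{b_0}$ says that
$$\sum_{i\le b_0}u_i\ge8-\sigma+2M. \tag{8}$$
We have $\sum_iu_i\ge2r+10-\sigma+(r+3)M$. At most $\lfloor\psi_t/t\rfloor\le q+b_0$ of the $u_i$ are nonzero. If (8) failed, the $u_i$ with $i>b_0$ would therefore give
$$q\left\lfloor\frac{7-\sigma+2M}{b_0}\right\rfloor>(r+1)(M+2). \tag{9}$$
For $r=5,6$ this is false, since $9\lfloor(7+2M)/4\rfloor\le6(M+2)$. For $r=4$ and $\sigma\ge1$ it is false, since $10\lfloor(6+2M)/5\rfloor\le5(M+2)$. For $r=4$ and $\sigma=0$, (8) follows from the hypothesis $c_1+\dots+c_4\ge2N+4$.

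The inequality $4r-\psi_r(B_{b_0})\le\delta_{b_0}$ is (8) with $c_i$ replaced by $\min(c_i,r)$ and $M$ by 0. The same argument proves it, because $\psi_r\ge h+6r+2$, and (9) is false for $M=0$ in all cases. $\Box$

**Remark.** Let $N=n\ge5$, with $\pi$ points and $\lambda$ lines among the $\Lambda_i$. Then $\psi_{n-3}=T-\pi$ and $\psi_{n-4}=T-2\pi-\lambda$. For $n=6$ and $\psi_2=28$ we have $2\pi+\lambda=18$ and $\pi+\lambda\le14$. So $\pi\ge4$, and the extra inequality in the table holds. For $n=5$ the first condition forces $m\ge19$, and it holds if $m\ge19$ and $\pi\ge5$. This gives the Example of §1.

## 6 An Example of Counting Quintic Del Pezzo Surfaces

**Proposition 6.1.** *Exactly five smooth $D_5\subset\mathbb P^5$ contain 11 general points $p_i$ and meet a general line. The corresponding invariant $I_{d_5}$ is 25.*

**Proof:** The invariant is enumerative by Theorem 5.1, and $D_5$ has five conic pencils. So it suffices to show that there are 25 pairs of a surface and a pencil. As in [LP], we view the surface as a divisor in the cubic scroll swept out by the planes of its conics.

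Let $U$ and $V$ be the spaces of linear forms on $\mathbb P^1$ and $\mathbb P^5$. The scroll is cut out in $\mathbb P^1\times\mathbb P^5$ by a three-dimensional subspace $K\subset U\otimes V$, with
$$0\to K\otimes\mathcal O(-1)\to V\otimes\mathcal O\to\mathcal E\to0 .$$
The surface is cut out in the scroll by an element of the 12-dimensional space $\mathcal H=H^0(\mathrm{Sym}^2\mathcal E\otimes\mathcal O(-1))$.

Let $\mathcal Q$ be the quotient by $PGL_2$ of the set of $(t_i)\in(\mathbb P^1)^{11}$ with no six entries equal. It is smooth and projective of dimension 8. Let $Y\to\mathcal Q$ parametrize the subspaces $K$ that vanish at all $(t_i,p_i)$. Such a $K$ contains no nonzero decomposable tensor, since each factor vanishes at no more than five of the points. Hence $\mathcal E$ is always a vector bundle, and $\mathcal H$ is a vector bundle on $Y$. Let $\tilde Y\subset\mathbb P\mathcal H$ parametrize the divisors containing all $(t_i,p_i)$. It is projective.

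The pairs of a subspace $K$ with $\mathcal E$ locally free and a divisor form a smooth irreducible variety. It carries a flat family of surfaces whose general member is a smooth $D_5$. By Kleiman's transversality theorem, $Y$ and $\tilde Y$ have dimension two, and the members of $\tilde Y$ that meet the line are smooth $D_5$ and occur with multiplicity one. Every pair that we want occurs, since its $t_i$ are distinct by Claim 2 above.

We compute with rational coefficients. Let $\pm u$ be the Chern roots of $U$, and $k_j=c_j(K^*)$. Let $x_i$ be the hyperplane classes of $(\mathbb P^1)^{11}$, and $\xi=\sum x_i$. Let $f,H,\zeta$ be the hyperplane classes of $\mathbb P^1$, $\mathbb P^5$ and $\mathbb P\mathcal H$, so that $f^2=u^2$. The universal surface has class
$$\big((f+H)^3+k_1(f+H)^2+k_2(f+H)+k_3\big)(2H-f+\zeta).$$
Multiply by $H^4$ and integrate over $\mathbb P^1\times\mathbb P^5$. Incidence with a line then has class $k_2+2k_1\zeta-u^2$.

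In K-theory $\mathcal H=K\otimes V-\wedge^2K\otimes U$, so $c_1(\mathcal H)=-2k_1$. The class of $\tilde Y$ is $\prod(\zeta-x_i)$. So $\tilde Y\to Y$ pushes $1$ to $1$ and $\zeta$ to $2k_1-\xi$.

Define $e_j$ by $\sum e_jz^j=\prod(1+x_iz)/(1-u^2z^2)^6$, and put $s_\alpha=\det(e_{\alpha_i+j-i})$. By the formula of Harris and Tu [HT], $Y\to\mathcal Q$ pushes $1,\ k_1,\ k_2,\ k_1^2-k_2$ to $s_{222},\ s_{322},\ s_{332},\ s_{422}$. Our number is therefore the integral over $\mathcal Q$ of
$$F=5s_{332}+4s_{422}-2\xi s_{322}-u^2s_{222}.$$

The residue formula of Jeffrey and Kirwan [JK] gives
$$\int_{\mathcal Q}F=-2^{-9}\sum_{k=0}^5(-1)^k\binom{11}kF_k .$$
Here $F_k$ is the value of $F$ when $u=1$, $k$ of the $x_i$ equal $-1$, and the others equal $1$. At this point $\xi=11-2k$ and $\sum e_jz^j=(1+z)^{5-k}/(1-z)^{6-k}$. All four determinants vanish for $k=4,5$. The other values are:

| $k$ | $s_{222}$ | $s_{322}$ | $s_{332}$ | $s_{422}$ | $F_k$ |
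|---|---|---|---|---|---|
| 0 | 11200 | 73920 | 194880 | 282240 | 465920 |
| 1 | 3200 | 17280 | 36480 | 55040 | 88320 |
| 2 | 640 | 2688 | 4224 | 6912 | 10496 |
| 3 | 64 | 192 | 192 | 384 | 512 |

The integral is $-2^{-9}(465920-971520+577280-84480)=25$. $\Box$
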